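\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{On a short construction of nonadmissible irreducible representations for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le's theorem that, for odd $p$, the group $\GL_2(\Q_{p^3})$ has a nonadmissible absolutely irreducible smooth representation over $\F_{p^3}$. The proof applies to every nonarchimedean local field of odd residue characteristic and residue degree at least three.
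\end{abstract}

\maketitle

\section{Introduction}

A representation of a $p$-adic group is \emph{smooth} if stabilizers of vectors are open. It is \emph{admissible} if, in addition, each open subgroup fixes only a finite-dimensional subspace. Abe, Henniart, Herzig and Vign\'eras asked whether irreducible smooth representations of reductive $p$-adic groups in characteristic $p$ are always admissible \cite[Question 1]{AHHV}. Le \cite{Le} found counterexamples for $\GL_2(\Q_{p^3})$ with $p>2$. Ghate and Sheth \cite{GS} then treated $\Q_{p^2}$, and Ghate, Le and Sheth \cite{GLS} treated all local fields of residue degree greater than one when $p>3$. More recently, Huang \cite{Huang} and Le and Singh \cite{LS} have obtained examples in residue degree one, using representations of deeper level.

This note gives an elementary proof of the following result. The case $F=\Q_{p^3}$ is the main theorem of \cite{Le}.

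\begin{thm}\label{thm:main}
Let $p$ be an odd prime, and let $F$ be a nonarchimedean local field with residue field $k=\F_{p^f}$, where $f\geq 3$. Then $\GL_2(F)$ has a nonadmissible, absolutely irreducible smooth representation over $k$.
\end{thm}

\noindent The same construction gives the second theorem of \cite{Le}.

\begin{thm}\label{thm:schur}
For $F$ and $k$ as above, $\Fbar$ embeds in the endomorphism algebra of some irreducible smooth representation of $\GL_2(F)$ over $k$.
\end{thm}

The proof in \cite{Le} starts from the Diamond diagram of a Galois representation and uses the irreducibility argument of Breuil and Pa\v{s}k\=unas \cite[\S 19]{BP}, which rests on Witt vector computations. The proof in \cite{GLS} avoids these, but excludes $p=3$. It uses the submodule structure of the principal series of $\GL_2(k)$ and the cyclic modules of \cite{Sheth}, splices two such modules together, and computes the invariants of the result. Both proofs build an infinite-dimensional diagram and end with an argument on vectors of minimal support.

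None of these steps is needed here. We attach a smooth representation of $\GL_2(F)$ to any vector space $M$ with two endomorphisms $L$ and $R$. It contains $M$ in its pro-$p$ Iwahori invariants, and it is irreducible whenever $(M,L,R)$ is. Theorem \ref{thm:main} follows on taking the two shifts of a polynomial ring. About principal series we need only that three specific composition factors occur, and each is exhibited by a single monomial. The one further property required, a quotient with reducible socle, is forced by Frobenius symmetry.

\subsection{Acknowledgments}

Several ideas below come from earlier work. Defining the group action on an injective envelope, and deducing irreducibility from the socle, is the method of Pa\v{s}k\=unas \cite{Pas} and Breuil--Pa\v{s}k\=unas \cite{BP}. Lemma \ref{lemma:extend} is an explicit variant of the results of \cite[\S 9]{BP}. Taking infinitely many copies and shifting between them is Le's idea \cite{Le}. The closest earlier work is \cite{GLS}, where two cycles of weights meet in a quotient of a principal series with reducible socle. For $f=3$, our cycles are given by the formulas of \cite{Sheth} at $r_0=r_1=r_2=p-2$, just outside the range considered there. Huang \cite{Huang} also works with the subrepresentation generated by socle vectors, in place of an irreducible diagram. Lemma \ref{lemma:monomial} is a small part of the known description of the composition factors of principal series (see \cite[\S 2]{BP}), and we prove it directly. The pair of shifts is the classical example of a one-sided inverse \cite{Jac}.

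\subsection{Notation}\label{subsec:not}

Fix $F$ and $k$ as in Theorem \ref{thm:main}, and put $q=p^f$. Vector spaces, representations and tensor products are over $k$ unless we say otherwise.

Let $\Gamma=\GL_2(k)$, let $B$ be its upper triangular subgroup, and let $U\subset B$ be the unipotent subgroup. Put $G=\GL_2(F)$ and $K=\GL_2(\mathcal{O}_F)$, and write $Z$ for the center of $G$. We inflate representations of $\Gamma$ to $K$. The preimages of $B$ and $U$ in $K$ are $I$ and $I_1$. We have $I=H\ltimes I_1$, where $H\cong(k^\times)^2$ is the group of diagonal matrices with Teichm\"uller entries. Characters of $B$, of $H$ and of $I/I_1$ are identified, and $\chi^s$ is obtained from $\chi$ by exchanging the diagonal entries. For a uniformizer $\varpi$, the element $\Pi=\bigl(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\bigr)$ normalizes $I$, $I_1$ and $H$, exchanges the diagonal entries of $H$, and satisfies $\Pi^2=\varpi$. Put $N(I)=IZ\sqcup IZ\Pi$.

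Besides generalities on Brauer characters and injective envelopes, we use two classical facts.

\begin{itemize}
\item[(A)] If $\chi\neq\chi^s$, then up to isomorphism exactly one irreducible representation $\sigma$ of $\Gamma$ contains a $B$-eigenvector of character $\chi$, and $\dim\sigma^U=1$. This is part of the classification of the irreducible representations of $\Gamma$, all of which are defined over $k$; see \cite[\S 1]{BL}.
\item[(B)] $G$ is the amalgamated product $KZ*_{IZ}N(I)$. This is \cite[I.4.1, Theorem 6]{Serre}, applied to the barycentric subdivision of the Bruhat--Tits tree \cite[II.1]{Serre}.
\end{itemize}

\section{Weights}\label{sec:weights}

\subsection{Principal series}

Put $\nu=1+p+\dots+p^{f-1}$. For $u\in\Z/(q-1)$, define
\[
\chi_u\bigl(\begin{smallmatrix}a&*\\0&d\end{smallmatrix}\bigr)=a^{\nu-u}d^{u},
\qquad P_u=\Ind_B^\Gamma\chi_u^s .
\]
Thus $\chi_u^s=\chi_{\nu-u}$. The representation $P_u$ is generated by a $B$-eigenvector of character $\chi_u^s$, namely any nonzero function supported on $B$.

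\begin{lemma}\label{lemma:brauer}
For any character $\chi$ of $B$, the representations $\Ind_B^\Gamma\chi$ and $\Ind_B^\Gamma\chi^s$ have the same composition factors, with multiplicities.
\end{lemma}

\begin{proof}
Let $\widetilde\chi$ be the Teichm\"uller lift of $\chi$. The Brauer character of $\Ind_B^\Gamma\chi$ is $(q+1)\widetilde\chi$ on scalar matrices, $\widetilde\chi+\widetilde\chi^s$ on the other diagonal matrices, and zero on the remaining $p$-regular classes. This is symmetric in $\chi$ and $\chi^s$.
\end{proof}

\begin{lemma}\label{lemma:monomial}
Let $t$ be a power of $p$, and let $n=tm+c-1$ with integers $m\geq1$ and $1\leq c<t$. Suppose that $n\leq q$ and $n\equiv 2u-\nu\pmod{q-1}$. Then some composition factor of $P_u$ contains a $B$-eigenvector of character $\chi_{\nu-u+c}$.
\end{lemma}

\begin{proof}
Let $V\subset k[X,Y]$ be the space of forms of degree $n$, with the action
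\[
(gh)(X,Y)=\det(g)^{\nu-u}\,h\bigl((X,Y)g\bigr).
\]
Sending $h$ to the function $g\mapsto(gh)(0,1)$ gives a $\Gamma$-map $V\to\Ind_B^\Gamma\chi_u$. It is injective, since a nonzero form of degree at most $q$ cannot vanish at all $q+1$ points of $\mathbb{P}^1(k)$. By Lemma \ref{lemma:brauer}, it suffices to find the required composition factor in $V$.

Let $V'\subset V$ be spanned by the products $h_1(X,Y)\,h_2(X^t,Y^t)$, where $h_1$ and $h_2$ are forms of degrees $c-1$ and $m$. This subspace is $\Gamma$-stable because $t$ is a power of $p$. It has as a basis the monomials $X^{n-i}Y^i$ for which the remainder of $i$ modulo $t$ is less than $c$. So $V'$ contains the monomials with $i<c$, and it does not contain $X^{n-c}Y^c$. The image $w$ of $X^{n-c}Y^c$ in $V/V'$ is therefore a nonzero $B$-eigenvector, with character
\[
(ad)^{\nu-u}a^{n-c}d^c=a^{u-c}d^{\nu-u+c}.
\]
This is $\chi_{\nu-u+c}$. Any irreducible quotient of the subrepresentation generated by $w$ has the required property.
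\end{proof}

\subsection{A graph of weights}

Consider the directed graph with vertex set
\[
S=\{\nu\}\cup\{p^j,\ 2p^j : 0\leq j<f\}\subset\Z/(q-1)
\]
and arrows
\begin{equation}\label{eqn:graph}
\nu\longrightarrow 2p^j\longrightarrow p^{j+1}\longrightarrow\nu\qquad(0\leq j<f).
\end{equation}
It consists of $f$ triangles with the common vertex $\nu$. Since $p^f\equiv 1$ and $p\nu\equiv\nu$ modulo $q-1$, multiplication by $p$ permutes the triangles cyclically.

\begin{lemma}\label{lemma:distinct}
The $4f+2$ characters $\chi_u$ and $\chi_u^s$, for $u\in S$, are distinct.
\end{lemma}

\begin{proof}
The integers listed in $S$ are distinct, positive, and at most $2p^{f-1}<q-1$. It remains to rule out $u+v\equiv\nu\pmod{q-1}$ for two of them, possibly equal. We have
\[
\nu-(q-1)<0<u+v\leq4p^{f-1}<\nu+(q-1),
\]
so the congruence would give $u+v=\nu$. Then neither $u$ nor $v$ is $\nu$, and so $u+v$ has at most two nonzero digits in base $p$. But $\nu$ has $f\geq3$ nonzero digits.
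\end{proof}

For $u\in S$, let $\sigma_u$ be the irreducible representation that (A) attaches to $\chi_u$, and let $e_u$ span $\sigma_u^U$. The $\sigma_u$ are pairwise nonisomorphic.

\begin{prop}\label{prop:quotient}
For each $u\in S$, there is a representation $Q_u$ of $\Gamma$ which is generated by a $B$-eigenvector $\xi_u$ of character $\chi_u^s$ and contains $\sigma_v$ for every arrow $u\to v$.
\end{prop}

\begin{proof}
We first show that $\sigma_v$ is a composition factor of $P_u$ whenever $u\to v$. Let $V^{\Fr}$ denote the pullback of a representation $V$ along the automorphism of $\Gamma$ that raises entries to the $p$th power. This automorphism preserves $B$ and pulls $\chi_u$ back to $\chi_{pu}$. Hence $P_u^{\Fr}\cong P_{pu}$ and $\sigma_v^{\Fr}\cong\sigma_{pv}$, and it is enough to treat one arrow of each of the three types in \eqref{eqn:graph}. Put $r=1+p+\dots+p^{f-3}$, and apply Lemma \ref{lemma:monomial} and (A) with the following values.
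\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|c}
u&t&c&m&n&v=\nu-u+c\\ \hline
\nu&p&2&(\nu-1)/p&\nu&2\\
2p^{f-2}&p^{f-2}&t-r&p^2-p+2&q-1+4t-\nu&p^{f-1}\\
1&p&1&(q+1-\nu)/p&q+1-\nu&\nu
\end{array}
\]
In the middle row, the hypotheses follow from $q=p^2t$, $\nu=r+t+pt>4t$ and $1\leq r<t$.

Now let $P_u'$ be the largest subrepresentation of $P_u$ with no composition factor in $\{\sigma_v:u\to v\}$. Put $Q_u=P_u/P_u'$, and let $\xi_u$ be the image of a generating eigenvector of $P_u$ of character $\chi_u^s$. By the previous paragraph, $Q_u\neq0$. By the maximality of $P_u'$, any irreducible subrepresentation of $Q_u$ is isomorphic to some $\sigma_v$ with $u\to v$. If $u\neq\nu$, there is only one such $v$, and we are done.

For $u=\nu$, we have $P_\nu^{\Fr}\cong P_\nu$, and the operation $\Fr$ permutes the $\sigma_{2p^j}$ transitively. Therefore $Q_\nu^{\Fr}\cong Q_\nu$. As $Q_\nu$ contains one of the $\sigma_{2p^j}$, it contains all of them.
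\end{proof}

\section{The construction}\label{sec:construction}

Let $J_u$ be an injective envelope of $\sigma_u$ among smooth representations of $K$. Put $J=\bigoplus_{u\in S}J_u$ and $W=J^{I_1}$, and decompose $W=\bigoplus_\chi W_\chi$ into $H$-eigenspaces. Frobenius reciprocity gives $W_\chi\cong\Hom_K(\Ind_B^\Gamma\chi,J)$. The functor $\Hom_K(-,J)$ is exact and takes irreducible representations to finite-dimensional spaces. So Lemma \ref{lemma:brauer} gives
\begin{equation}\label{eqn:dim}
\dim W_\chi=\dim W_{\chi^s}<\infty .
\end{equation}
For a vector space $M$, we let $K$ act on $J\otimes M$ through the first factor.

\begin{lemma}\label{lemma:extend}
Let $\iota$ be a linear involution of $W\otimes M$ which maps $W_\chi\otimes M$ to $W_{\chi^s}\otimes M$ for every $\chi$. Then the action of $K$ on $J\otimes M$ extends, functorially in $(M,\iota)$, to a smooth action of $G$ in which $\Pi$ acts on $W\otimes M$ by $\iota$.
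\end{lemma}

\begin{proof}
As $H$ has order prime to $p$, we can fix an $H$-equivariant projection $\mathrm{pr}:J\to W$. Let $\Ind_H^IW$ be the space of locally constant functions $\psi:I\to W$ with $\psi(hg)=h\psi(g)$ for $h\in H$, on which $I$ acts by right translation. The $I$-map
\[
J\longrightarrow\Ind_H^IW,\qquad x\longmapsto\bigl(g\mapsto\mathrm{pr}(gx)\bigr),
\]
is bijective on $I_1$-invariants, because $I=H\ltimes I_1$. A nonzero smooth representation of the pro-$p$ group $I_1$ has nonzero invariants, so the map is injective. It splits, since $J$ remains injective on restriction to the open subgroup $I$. A complement to its image has no $I_1$-invariants and hence is zero.

We may thus identify $J\otimes M$ with $\Ind_H^I(W\otimes M)$, and $w\in W\otimes M$ with the function $g\mapsto gw$. Let $\varpi$ act trivially, and set
\[
(\Pi\psi)(g)=\iota\bigl(\psi(\Pi^{-1}g\Pi)\bigr).
\]
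The hypothesis on $\iota$ says that $\iota\circ(\Pi^{-1}h\Pi)=h\circ\iota$ for $h\in H$, so $\Pi\psi$ lies in $\Ind_H^I(W\otimes M)$. The formula shows that this operator is an involution, that it restricts to $\iota$ on $W\otimes M$, and that $\Pi(g\psi)=(\Pi g\Pi^{-1})(\Pi\psi)$ for $g\in I$. We obtain actions of $KZ$ and $N(I)$ which agree on $IZ$, and hence an action of $G$ by (B). It is smooth because $K$ is open, and the formula is functorial in $(M,\iota)$.
\end{proof}

For each arrow $u\to v$, fix an embedding $\sigma_v\subset Q_u$, and extend the inclusion $\sigma_v\subset J_v$ to a $K$-map $\varphi_{uv}:Q_u\to J_v$. Since $J_v$ has socle $\sigma_v$, we have
\begin{equation}\label{eqn:delta}
\varphi_{uv}(e_v)=e_v,\qquad\varphi_{uv}(e_{v'})=0\quad\text{if $u\to v'$ and $v'\neq v$}.
\end{equation}
Put $x_{uv}=\varphi_{uv}(\xi_u)\in W_{\chi_u^s}$. This vector is nonzero because $\xi_u$ generates $Q_u$. For fixed $u$, the $x_{uv}$ lie in different summands $J_v$, so they are linearly independent.

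Now let $M$ be a vector space with endomorphisms $L$ and $R$. Label the arrow $\nu\to2p$ by $L$, the arrow $\nu\to2p^2$ by $R$, and every other arrow by the identity of $M$. Write $T_{uv}$ for the label of $u\to v$.

\begin{thm}\label{thm:con}
The action of $K$ on $J\otimes M$ extends, functorially in $(M,L,R)$, to a smooth action of $G$ such that
\begin{equation}\label{eqn:Pi}
\Pi(e_u\otimes m)=\sum_{u\to v}x_{uv}\otimes T_{uv}m\qquad(u\in S,\ m\in M).
\end{equation}
\end{thm}

\begin{proof}
We define an involution $\iota$ as in Lemma \ref{lemma:extend}, one pair $\{\chi,\chi^s\}$ at a time. All bases and isomorphisms below are chosen independently of $M$.

Let $u\in S$. Some arrow $u\to v_1$ is labeled by the identity; for $u=\nu$, take $v_1=2$. By \eqref{eqn:dim}, there are bases $w_1,\dots,w_\ell$ of $W_{\chi_u}$ and $x_1,\dots,x_\ell$ of $W_{\chi_u^s}$ such that $w_1=e_u$, $x_1=x_{uv_1}$, and the second basis contains all the $x_{uv}$. Define a map $W_{\chi_u}\otimes M\to W_{\chi_u^s}\otimes M$ by
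\[
w_1\otimes m\longmapsto\sum_{u\to v}x_{uv}\otimes T_{uv}m,\qquad
w_i\otimes m\longmapsto x_i\otimes m\quad(i>1).
\]
Its matrix is triangular with identity maps on the diagonal, so it is bijective. Let $\iota$ be this map on $W_{\chi_u}\otimes M$ and its inverse on $W_{\chi_u^s}\otimes M$. By Lemma \ref{lemma:distinct}, these prescriptions do not overlap.

For each remaining pair, choose an isomorphism $\beta:W_\chi\to W_{\chi^s}$, equal to the identity if $\chi=\chi^s$, and use $\beta\otimes1$ and its inverse. Now apply Lemma \ref{lemma:extend}.
\end{proof}

Let $\pi(M)\subset J\otimes M$ be the $G$-subrepresentation generated by $e_\nu\otimes M$.

\begin{thm}\label{thm:irr}
If $\pi'$ is a nonzero $G$-subrepresentation of $J\otimes M$, then
\[
M'=\{m\in M:e_\nu\otimes m\in\pi'\}
\]
is nonzero and stable under $L$ and $R$. In particular, $\pi(M)$ is irreducible if $M$ is nonzero and has no nonzero proper subspace stable under $L$ and $R$.
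\end{thm}

\begin{proof}
For $u\in S$, put $M_u=\{m\in M:e_u\otimes m\in\pi'\}$. The representation $\pi'$ has nonzero intersection with the $K$-socle $\bigoplus_u\sigma_u\otimes M$ of $J\otimes M$. Taking $I_1$-invariants, we find an $H$-eigenvector of $\pi'$ in $\bigoplus_ue_u\otimes M$. The $\chi_u$ are distinct, so some $M_u$ is nonzero.

We claim that $T_{uv}M_u\subset M_v$ for every arrow $u\to v$. Given $m\in M_u$, consider the $K$-map
\[
Q_u\longrightarrow J\otimes M,\qquad y\longmapsto\sum_{u\to v}\varphi_{uv}(y)\otimes T_{uv}m .
\]
By \eqref{eqn:Pi}, it sends the generator $\xi_u$ to $\Pi(e_u\otimes m)\in\pi'$, so its image lies in $\pi'$. By \eqref{eqn:delta}, it sends $e_v$ to $e_v\otimes T_{uv}m$. This proves the claim.

Every vertex other than $\nu$ leads to $\nu$ along arrows labeled by the identity, so $M'=M_\nu$ is nonzero. Going around the triangles through $2p$ and $2p^2$ gives $LM'\subset M'$ and $RM'\subset M'$. Finally, if $M'=M$, then $\pi'$ contains $\pi(M)$.
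\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=k[z]$, with
\[
L(1)=0,\qquad L(z^{n+1})=z^n,\qquad R(z^n)=z^{n+1}\qquad(n\geq0).
\]
The infinite-dimensional space $e_\nu\otimes M$ is fixed by $I_1$, so $\pi(M)$ is not admissible.

Let $E$ be any extension field of $k$, and extend $L$ and $R$ to $E$-linear maps of $E[z]$. By functoriality, $\pi(M)\otimes E=\pi(E[z])$. If $\pi'$ is a nonzero $E$-linear subrepresentation of it, then the space $M'$ of Theorem \ref{thm:irr} is a nonzero $E$-subspace of $E[z]$ stable under $L$ and $R$. A power of $L$ takes any nonzero polynomial to a nonzero constant, so $1\in M'$. Applying powers of $R$ gives $M'=E[z]$. Hence $\pi'=\pi(M)\otimes E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
Choose an enumeration $\mu_0=1,\mu_1,\mu_2,\dots$ of $\Fbar^\times$. Take $M=\Fbar[z]$, with $L$ as above and with $R$ the $\Fbar$-linear map given by
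\[
R(z^n)=\mu_{n+1}\mu_n^{-1}z^{n+1}.
\]
A nonzero $k$-subspace stable under $L$ and $R$ contains a constant $\gamma\neq0$. It then contains $L^nR^n\gamma=\mu_n\gamma$ for all $n$, hence all constants, and hence all of $M$. By Theorem \ref{thm:irr}, $\pi(M)$ is irreducible over $k$. Scalars in $\Fbar$ commute with $L$ and $R$, so by functoriality they act on $\pi(M)$ by $G$-endomorphisms.
\end{proof}

\begin{rmk}
The hypotheses $p>2$ and $f\geq3$ enter only through the graph of \S\ref{sec:weights}. We do not recover the results of \cite{GS,GLS,Huang,LS} in residue degree one or two.
\end{rmk}

\begin{thebibliography}{AHHV}

\bibitem[AHHV]{AHHV}
N.~Abe, G.~Henniart, F.~Herzig, and M.-F.~Vign\'eras, \emph{Questions on mod $p$ representations of reductive $p$-adic groups}, preprint.

\bibitem[BL94]{BL}
L.~Barthel and R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.

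\bibitem[BP12]{BP}
C.~Breuil and V.~Pa\v{s}k\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1016.

\bibitem[GLS23]{GLS}
E.~Ghate, D.~Le, and M.~Sheth, \emph{Non-admissible irreducible representations of $p$-adic $\GL_n$ in characteristic $p$}, Represent. Theory \textbf{27} (2023); arXiv:2210.07281.

\bibitem[GS20]{GS}
E.~Ghate and M.~Sheth, \emph{On non-admissible irreducible modulo $p$ representations of $\GL_2(\Q_{p^2})$}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020); arXiv:2003.00781.

\bibitem[Hua26]{Huang}
D.~Huang, \emph{Non-admissible smooth irreducible representations of $\GL_2(F)$ for totally ramified extensions $F/\Q_p$}, arXiv:2611.06056.

\bibitem[Jac50]{Jac}
N.~Jacobson, \emph{Some remarks on one-sided inverses}, Proc. Amer. Math. Soc. \textbf{1} (1950), 352--355.

\bibitem[Le19]{Le}
D.~Le, \emph{On some nonadmissible smooth irreducible representations for $\GL_2$}, Math. Res. Lett. \textbf{26} (2019); arXiv:1809.10247.

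\bibitem[LS26]{LS}
D.~Le and M.~Singh, \emph{On the existence of nonadmissible irreducible smooth representations of $p$-adic $\GL_n$}, arXiv:2611.05552.

\bibitem[Pa\v{s}04]{Pas}
V.~Pa\v{s}k\=unas, \emph{Coefficient systems and supersingular representations of $\GL_2(F)$}, M\'em. Soc. Math. Fr. (N.S.) \textbf{99} (2004).

\bibitem[Ser80]{Serre}
J.-P.~Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem[She22]{Sheth}
M.~Sheth, \emph{On irreducible supersingular representations of $\GL_2(F)$}, arXiv:2210.07283.

\end{thebibliography}

\end{document}
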